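# Which kernels characterize Besov–Nikol'skii spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasseur characterized $B^s_{p,\infty}(\mathbb R^N)$ by Bourgain–Brezis–Mironescu functionals built from the dilates of one radial kernel. We give a necessary and sufficient condition for an arbitrary family of probability measures to yield such a characterization. It covers all difference orders, all $0<p\le\infty$, and outer functions of arbitrary growth. For power-type energies and $p\ge1$, we determine the exact order of smoothness forced by any family, including those that fail the condition. We also classify the admissible families at the Sobolev endpoint.

## 1. Setting and previous results

Fix integers $N,M\ge1$, and let $0<s\le M$ and $0<p\le\infty$. Functions are complex-valued. Write $\|\cdot\|=\|\cdot\|_{L^p(\mathbb R^N)}$, $\tau_hf=f(\cdot+h)$ and $\Delta_h=\tau_h-I$. For $f\in L^p$ put
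$$
m_f(h)=\|\Delta_h^Mf\|,\quad Q_f(h)=\frac{m_f(h)}{|h|^s},\quad [f]=\sup_{h\ne0}Q_f(h),\quad [f]_0=\limsup_{h\to0}Q_f(h).
$$
For $s<M$, set $B^s_{p,\infty}=\{f\in L^p:[f]<\infty\}$. We use this definition by differences also when $p<1$.

A *gauge* is a continuous, nondecreasing, unbounded function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We set $\omega(\infty)=\infty$. For a nonempty family $\mathcal F$ of Borel probability measures on $\mathbb R^N\setminus\{0\}$, define
$$
D_\omega(f)=\sup_{\mu\in\mathcal F}\int\omega(Q_f(h))\,d\mu(h).
$$
Clearly $D_\omega(f)\le\omega([f])$. The problem is the converse.

**Brasseur's theorem** [2, Theorem 2.3] is a fractional analogue of the theorem of Bourgain, Brezis and Mironescu [1]. It assumes that $s<M$, $p\ge1$, and:

- the measures are $\varepsilon^{-N}\rho(h/\varepsilon)\,dh$, for all $\varepsilon>0$, with one radial $\rho\in L^1$;
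- the gauge satisfies $\omega(a+b)\le A(\omega(a)+\omega(b))$.

It concludes that $D_\omega(f)\asymp\omega([f])$, and that boundedness of the integrals as $\varepsilon\to0$ characterizes $B^s_{p,\infty}$.

Remark 2.4 of [2] allows a radial minorant and some further gauges. Proposition 1.2 there, based on Lamy–Mironescu [3], removes radiality when $M=1$ and $\omega(t)=t^p$. Theorems 2.5 and 2.6 treat $s=M=1$. On the basis of a counterexample, Brasseur suggests that the dilation structure is not far from optimal.

Later sharp conditions on kernels concern *convergence* of energies to a prescribed limit. Gennaioli–Stefani [4] treat $s=M=1$, and Liu–Zhang [5] treat all integer orders. Davoli–Di Fratta–Giorgio–Pinamonti [6] treat first differences at fractional order. Their formula recovering the $B^s_{p,\infty}$ seminorm uses an essential supremum in place of the integral. For $s=M=1$, sufficient conditions for bounded energy to imply regularity appear in [4, 7].

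For suprema over prescribed steps, there are the Tauberian comparison theorems of Shapiro and Boman for dilates of fixed measures [8, 9], and the theorem of Ditzian–Prymak on dyadic coordinate steps [10].

To my knowledge, neither a classification of the families in Brasseur's theorem nor the regularity forced by a general family was known.

## 2. Results

### The classification

For $0<\delta<1$, $t>0$ and $e\in\mathbb S^{N-1}$, let
$$
\Gamma_\delta(t,e)=\{h:\ |h|\le t,\ |h\cdot e|\ge\delta t\}.
$$
For $0<T\le\infty$, consider the condition
$$
\sup_{\mu\in\mathcal F}\mu(\Gamma_\delta(t,e))\ge\delta\qquad\text{for all }0<t<T,\ e\in\mathbb S^{N-1}.\tag{$S_{\delta,T}$}
$$
Different measures may serve different scales and directions.

**Theorem 1.** Let $0<s<M$ and $0<p\le\infty$, and let $\omega$ be any gauge.

**(a)** We have $\{f\in L^p:D_\omega(f)<\infty\}=B^s_{p,\infty}$ if and only if $(S_{\delta,T})$ holds for some $\delta,T$.

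**(b)** There is $c>0$ with $c\,\omega(c[f])\le D_\omega(f)$ for all $f\in L^p$ if and only if $(S_{\delta,\infty})$ holds for some $\delta$. In that case
$$
\delta\,\omega([f]/C)\le D_\omega(f)\le\omega([f]),\qquad C=C(M,s,p,\delta).
$$

**(c)** Suppose $\mu_\varepsilon\{|h|>a\}\to0$ as $\varepsilon\to0$, for every $a>0$. Suppose each tail $\{\mu_\varepsilon\}_{\varepsilon<\varepsilon_0}$ satisfies $(S_{\delta,T})$, with $\delta$ fixed and $T=T(\varepsilon_0)$. Then
$$
\delta\,\omega([f]_0/C)\le\limsup_{\varepsilon\to0}\int\omega(Q_f)\,d\mu_\varepsilon\le\omega([f]_0).
$$

By (a), boundedness as $\varepsilon\to0$ characterizes $B^s_{p,\infty}$ exactly when every tail satisfies some $(S_{\delta,T})$.

**Corollary.** Let $\mu_\varepsilon$ be the image of a probability measure $\mu$ on $\mathbb R^N\setminus\{0\}$ under $h\mapsto\varepsilon h$.

1. The family $\{\mu_\varepsilon\}_{\varepsilon>0}$ characterizes $B^s_{p,\infty}$ if and only if $\operatorname{supp}\mu$ spans $\mathbb R^N$. The estimates in (b) and (c) then hold.
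2. A sequence $\{\mu_{\varepsilon_k}\}$ with $\varepsilon_k\downarrow0$ characterizes $B^s_{p,\infty}$ if and only if, in addition, $\sup_k\varepsilon_k/\varepsilon_{k+1}<\infty$.

In particular, every probability density $\rho$ works. Under Brasseur's hypothesis on the gauge, $\omega([f]/C)\asymp\omega([f])$, so his theorem is a special case.

### The regularity forced by an arbitrary family

Let $0<q<\infty$. Let $\mathcal N$ be any nonempty family of positive Borel measures on $\mathbb R^N\setminus\{0\}$, possibly of infinite mass, such that
$$
\int\min(1,|h|)^{Mq}\,d\nu\le1\qquad(\nu\in\mathcal N).\tag{1}
$$
With $\langle u\rangle=\operatorname{dist}(u,\mathbb Z)$, put
$$
E(f)=\sup_{\nu\in\mathcal N}\Big(\int m_f^q\,d\nu\Big)^{1/q},\qquad
\Psi(\xi)=\sup_{\nu\in\mathcal N}\Big(\int\langle h\cdot\xi\rangle^{Mq}\,d\nu\Big)^{1/q}.
$$
Up to constants, $\Psi(\xi)$ is the energy of a plane wave of frequency $\xi$. For any $\mathcal F$, the measures $\nu=|h|^{-sq}\mu$ satisfy (1) and give $E^q=D_\omega$ with $\omega(t)=t^q$.

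We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Fix $\chi\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$. Let $P_Rf=\varphi_R*f$, where $\hat\varphi_R(\xi)=\chi(\xi/R)-\chi(2\xi/R)$.

**Theorem 2.** Let $1\le p\le\infty$.

**(a)** For $R\ge2$ and $f\in L^p$,
$$
\Big(\inf_{R/2\le|\xi|\le2R}\Psi(\xi)\Big)\|P_Rf\|\le C(\log R)^{2M+1}\big(E(f)+\|f\|\big),\tag{2}
$$
where $C$ depends only on $N,M,q,\chi$.

**(b)** Let
$$
t_*=\liminf_{|\xi|\to\infty}\frac{\log(1+\Psi(\xi))}{\log|\xi|}.
$$
The inclusion $\{f\in L^p:E(f)<\infty\}\subset B^t_{p,\infty}$ holds for $0<t<t_*$ and fails for $t>t_*$.

Thus the critical exponent does not depend on $p$. Section 6 shows that it depends on arithmetic properties of the kernels, and that (2) is false in general without a logarithm. I do not claim that the power $2M+1$ is optimal.

### The endpoint $s=M$

Let $\mathcal W$ consist of the $f\in L^p$ whose derivatives of order $M$ lie in $L^p$, or are finite measures if $p=1$. For Borel $V\subset\mathbb S^{N-1}$ put
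$$
\kappa(V)=\lim_{t\downarrow0}\ \sup_{\mu\in\mathcal F}\mu\{h:|h|<t,\ h/|h|\in V\}.
$$
Let $\Sigma$ be the set of directions all of whose open neighbourhoods $V$ satisfy $\kappa(V)>0$.

**Theorem 3.** Let $s=M$ and $1\le p\le\infty$, and let $\omega$ be any gauge. Then $\{f\in L^p:D_\omega(f)<\infty\}=\mathcal W$ if and only if:

- for $1<p<\infty$, the set $\Sigma$ spans $\mathbb R^N$;
- for $p\in\{1,\infty\}$, the polynomials $(\theta\cdot\xi)^M$, $\theta\in\Sigma$, span all homogeneous polynomials of degree $M$.

## 3. An inequality for finite differences

Put $r=\min(1,p)$, so that $\|\cdot\|^r$ is subadditive, and write $m=m_f$. Norms of differences are lower semicontinuous in $h$. Indeed, translations are continuous for $p<\infty$ and weak-* continuous for $p=\infty$. Since $\Delta_{kh}=(I+\tau_h+\dots+\tau_h^{k-1})\Delta_h$, we have
$$
m(kh)^r\le k^Mm(h)^r\quad(k\in\mathbb N).\tag{3}
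$$
Also $m(-h)=m(h)$ and $m(h)^r\le2^M\|f\|^r$.

The next lemma is a several-variable form of Marchaud's classical doubling argument, whose one-variable form is used in [2].

**Lemma 4.** Let $P\in\mathbb R[X_1,\dots,X_n]$ vanish to order at least $d\ge1$ at $(1,\dots,1)$. Given $h_1,\dots,h_n$, put
$$
v_j=P(\tau_{2^jh_1},\dots,\tau_{2^jh_n})f,\qquad b_j=\max_i m(2^jh_i).
$$
Then, for every $J\ge1$,
$$
\|v_0\|^r\le C\sum_{j=0}^{J-1}2^{-jdr}b_j^r+C2^{-Jdr}\max_{J\le j\le J+nM}\|v_j\|^r,
$$
with $C=C(P,n,d,M,r)$.

*Proof.* Let $\mathfrak I$ be the ideal generated by the $X_i-1$, and let $U$ be the substitution $X_i\mapsto X_i^2$. Since $U(X_i-1)=2(X_i-1)+(X_i-1)^2$, we have $(U-2^k)\mathfrak I^k\subset\mathfrak I^{k+1}$. Define $P_d=P$ and $P_{k+1}=(U-2^k)P_k$, so that $P_k\in\mathfrak I^k$.

Define $v_j^k$ like $v_j$, with $P_k$ in place of $P$. Then
$$
v_j^{k+1}=v_{j+1}^k-2^kv_j^k.
$$
Let $K=d+nM$. Every element of $\mathfrak I^K$ lies in the ideal generated by the $(X_i-1)^M$. Hence $\|v_j^K\|\le Cb_j$.

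Put $a_j^k=2^{-jdr}\|v_j^k\|^r$ and $S_k=\sum_{j<J}a_j^k$. The recursion gives
$$
a_j^k\le2^{-(k-d)r}a_{j+1}^k+a_j^{k+1}.
$$
For $k=d$, this yields $a_0^d\le a_J^d+S_{d+1}$. For $k>d$, summation gives $S_k\le2^{-r}(S_k+a_J^k)+S_{k+1}$, so $S_k\le C(a_J^k+S_{k+1})$. Therefore
$$
a_0^d\le CS_K+C\sum_{d\le k<K}a_J^k.
$$
Each $v_J^k$ is a fixed linear combination of $v_J,\dots,v_{J+k-d}$, which finishes the proof. ∎

We use three cases, each combined with (3). Taking $P=X-1$ and $d=1$ gives
$$
\|\Delta_hf\|^r\le C2^{JM}m(h)^r+C2^{-Jr}\|f\|^r.\tag{4}
$$
Taking $P=(X_1\cdots X_n-1)^M$ and $d=M$ gives, for $y=h_1+\dots+h_n$,
$$
m(y)\le A_{n,J}\max_i m(h_i)+A_n2^{-JM}m(2^Jy),\tag{5}
$$
where $A_n$ does not depend on $J$. For $p\ge1$, taking $P=\prod_{i=1}^M(X_i-1)$ and $d=M$ gives
$$
\|\Delta_{h_1}\cdots\Delta_{h_M}f\|\le CJ\max_i m(h_i)+C2^{-JM}\|f\|.\tag{6}
$$

## 4. Test functions

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\|\phi\|=1$. For $\xi\ne0$ and $L>0$, set
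$$
u_{\xi,L}(x)=L^{-N/p}\phi(x/L)e^{2\pi i\xi\cdot x}.
$$
Conjugation by the exponential turns $\Delta_h$ into $(e^{2\pi ih\cdot\xi}-1)\tau_h+\Delta_h$. Expanding its $M$-th power and using $\|\Delta_h^j\phi\|\le C\min(1,|h|)^j$, we get
$$
m_{u_{\xi,L}}(h)\le C\langle h\cdot\xi\rangle^M+C\min(1,|h|/L)^M.\tag{7}
$$
For $h_\xi=\xi/(2|\xi|^2)$, all terms in the binomial expansion of $\Delta_{h_\xi}^ku_{\xi,L}(x)$ have the same phase. Hence
$$
\|\Delta^k_{h_\xi}u_{\xi,L}\|\ge1\qquad\text{for every }k\ge1.\tag{8}
$$

The next lemma uses the familiar device of summing separated bumps, as in [2, 6].

**Lemma 5.** Let $0<s\le M$. Suppose that for every $\varepsilon>0$ there is $u\in C_c^\infty(B_1)$ with
$$
[u]=1,\qquad\|u\|\le\varepsilon,\qquad\sup_{\mu\in\mathcal F}\mu\{Q_u>\varepsilon\}\le\varepsilon.
$$
Then for every gauge $\omega$ there is $f\in L^p$ with $D_\omega(f)<\infty$ and $[f]=\infty$.

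*Proof.* For $n\ge0$, define $a_n$ by
$$
a_n^r=\sum_{k=1}^nk^r+\sum_{k\ge1}(k2^{-k})^r.
$$
Choose $0<\varepsilon_k\le2^{-k}$ with $\varepsilon_k\omega(a_k)\le2^{-k}$, and take corresponding functions $u_k$. Choose points $x_k$ at mutual distances greater than $2M+2$, and set
$$
f=\sum_{k\ge1}k\,u_k(\cdot-x_k)\in L^p.
$$
For $|h|<1$, the $M$-th differences of the summands have disjoint supports, so $Q_f(h)\ge kQ_{u_k}(h)$. For $|h|\ge1$, we have $Q_{u_k}(h)\le C\varepsilon_k$. Since $[u_k]=1$, it follows that $[f]\ge k$ for all large $k$.

Fix $\mu\in\mathcal F$. By Borel–Cantelli, $\mu$-almost every $h$ lies in only finitely many of the sets $\{Q_{u_k}>\varepsilon_k\}$. If $n$ is the last such index, with $n=0$ if there is none, then $Q_f(h)\le a_n$. Thus
$$
\int\omega(Q_f)\,d\mu\le\omega(a_0)+\sum_{n\ge1}\varepsilon_n\omega(a_n)\le\omega(a_0)+1.\qquad∎
$$

## 5. Proof of Theorem 1

**Proposition 6.** Let $0<s<M$, $\beta=(s+M)/2$ and $f\in L^p$. Suppose that
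$$
H=\{h:m(h)\le\lambda|h|^s\}
$$
meets $\Gamma_\delta(t,e)$ for all $e$ and all $0<t<T$. Then, for all $x$,
$$
m(x)\le C\big(\lambda|x|^s+\|f\|(|x|/T)^\beta\big),\qquad C=C(M,s,p,\delta).
$$
The last term is zero when $T=\infty$.

*Proof.* **Step 1: expanding a vector in elements of $H$.** The set $H$ is symmetric and contains $0$. Given $0<|x|<T$, take $e=x/|x|$ and $t=\delta|x|$. There is $h\in H$ with $|h|\le\delta|x|$ and $h\cdot x\ge\delta^2|x|^2$. Thus $|x-h|\le\vartheta|x|$, where $\vartheta=\sqrt{1-\delta^2}$. Iteration gives a sequence $h_i\in H$ such that, for every $n$,
$$
x=h_1+\dots+h_n+z_n,\qquad|h_i|\le\vartheta^{i-1}|x|,\qquad|z_n|\le\vartheta^n|x|.\tag{9}
$$

**Step 2: a preliminary Hölder bound.** This step replaces mollification, which is unavailable for $p<1$. Put $\sigma=sr/(M+r)<s$. In this step, $C'$ may depend on $f$, $\lambda$ and $T$.

For $h\in H$ with $0<|h|\le1$, apply (4) with $2^J\asymp|h|^{-\sigma}$. It gives $\|\Delta_hf\|\le C'|h|^\sigma$. By (9) and lower semicontinuity,
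$$
\|\Delta_xf\|^r\le\sum_i\|\Delta_{h_i}f\|^r\le C'|x|^{\sigma r}\qquad(|x|<\min(1,T)).
$$
Since $m$ is bounded and $m(x)\le C\|\Delta_xf\|$, we obtain $m(x)\le C'|x|^\sigma$ for all $x$.

**Step 3: absorption.** For $\eta>0$, let
$$
w(t)=\lambda t^s+\|f\|(t/T)^\beta+\eta t^\sigma,\qquad\Lambda=\sup_{x\ne0}\frac{m(x)}{w(|x|)}.
$$
Step 2 shows that $\Lambda<\infty$. We have $w(at)\le a^\sigma w(t)$ for $a\le1$, and $w(at)\le a^\beta w(t)$ for $a\ge1$.

Fix $0<|x|<T$ and abbreviate $w=w(|x|)$. In (9), put $y=h_1+\dots+h_n$, so that $|y|\le2|x|$. Apply (5) to $x=y+z_n$ and to $y=\sum h_i$. This gives
$$
\begin{aligned}
m(x)&\le A_{2,J}\big(m(y)+m(z_n)\big)+A_22^{-J(M-\beta)}\Lambda w,\\
m(y)&\le A_{n,J'}w+A_n2^\beta2^{-J'(M-\beta)}\Lambda w.
\end{aligned}
$$
Also $m(z_n)\le\vartheta^{n\sigma}\Lambda w$. Choose first $J$, then $n$, then $J'$, so that each of
$$
A_22^{-J(M-\beta)},\qquad A_{2,J}\vartheta^{n\sigma},\qquad A_{2,J}A_n2^\beta2^{-J'(M-\beta)}
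$$
is at most $1/4$. These choices depend only on $M,s,p,\delta$. We obtain $m(x)\le(C+\frac34\Lambda)w$.

For $|x|\ge T$, we have directly $m(x)\le C\|f\|\le Cw(|x|)$. Hence $\Lambda\le C+\frac34\Lambda$, so $\Lambda\le4C$. Let $\eta\to0$. ∎

**Sufficiency in Theorem 1.** Assume $(S_{\delta,T})$ and $D_\omega(f)<\infty$. Take any $\lambda$ with $\delta\omega(\lambda)>D_\omega(f)$. Chebyshev's inequality gives
$$
\sup_\mu\mu\{Q_f>\lambda\}\le D_\omega(f)/\omega(\lambda)<\delta.
$$
So Proposition 6 applies. It gives $[f]_0\le C\lambda$, and hence $[f]<\infty$ because $m$ is bounded. If $T=\infty$, it gives $[f]\le C\lambda$.

Consequently every $\lambda<[f]_0/C$ satisfies $\delta\omega(\lambda)\le D_\omega(f)$. By continuity,
$$
\delta\omega([f]_0/C)\le D_\omega(f).
$$
The same holds with $[f]$ in place of $[f]_0$ when $T=\infty$. This proves sufficiency in (a) and (b).

Applying the last inequality to each tail gives the lower bound in (c). For the upper bound, split the integral at $|h|=a$. The function $Q_f$ is bounded on $\{|h|>a\}$, whose measure tends to zero. Then let $a\to0$.

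**Necessity.** Suppose $\sup_\mu\mu(\Gamma_\delta(t,e))<\delta$. Put
$$
\xi=\frac{e}{t\sqrt\delta},\qquad v=\frac{u_{\xi,t}}{[u_{\xi,t}]}.
$$
By (8), $[u_{\xi,t}]\ge|\xi|^s$. So $v\in C_c^\infty(B_t)$, $[v]=1$ and $\|v\|\le t^s\delta^{s/2}$. By (7),
$$
Q_v(h)\le C\frac{\langle h\cdot\xi\rangle^M}{(|h||\xi|)^s}+C\delta^{s/2}.
$$
If $h\notin\Gamma_\delta(t,e)$, then either $|h||\xi|>\delta^{-1/2}$ or $|h\cdot\xi|<\delta^{1/2}$. In both cases
$$
Q_v(h)\le C\delta^\gamma,\qquad\gamma=\tfrac12\min(s,M-s).
$$

If the condition in (a) fails, such a $v$ exists for every $\delta$, with $t<1$. Lemma 5 then gives a function of finite energy outside $B^s_{p,\infty}$.

If the condition in (b) fails, such a $v$ exists for every $\delta$, with some $t$. For fixed $a>0$, we have $[av]=a$ and
$$
D_\omega(av)\le\delta\omega(a)+\omega(Ca\delta^\gamma)\longrightarrow0\qquad(\delta\to0).
$$
Choosing $a$ with $\omega(ca)>0$ contradicts the inequality in (b). ∎

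**Proof of the Corollary.** Suppose $\operatorname{supp}\mu$ contains a basis. Small balls around its vectors show that there are $c,L>0$ with
$$
\mu\{|h|\le L,\ |h\cdot e|\ge c\}\ge c\qquad\text{for every }e.
$$
Choose $\varepsilon=t/L$ to verify the hypotheses of Theorem 1(b) and (c). For a sequence with bounded ratios, choose the largest $\varepsilon_k\le t/L$.

Conversely, if $\operatorname{supp}\mu\subset e^\perp$, then every $\Gamma_\delta(t,e)$ is null. If $\varepsilon_k/\varepsilon_{k+1}\to\infty$ along a subsequence, take $t=\sqrt{\varepsilon_k\varepsilon_{k+1}}$. Along that subsequence, for each fixed $\delta$,
$$
\sup_j\mu_{\varepsilon_j}(\Gamma_\delta(t,e))\le\mu\{|h|\le t/\varepsilon_k\}+\mu\{|h|\ge\delta t/\varepsilon_{k+1}\}\to0.\qquad∎
$$

## 6. Proof of Theorem 2

A frequency of size $R$ may now be detected only by steps much longer than $1/R$, and different frequencies may need different measures. We combine these steps into one averaging operator that damps the whole annulus
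$$
\mathcal A=\{R/2\le|\xi|\le2R\}.
$$

**Proof of (a).** Normalize $E(f)+\|f\|\le1$, and put $\psi=\inf_{\mathcal A}\Psi$. Since $\|P_Rf\|\le C$, we may assume $\psi^q>4$. Let $\lambda=4^{1/q}/\psi$. By (1), $\psi\le(2R)^M$, so
$$
R^{-M}\le C\lambda.\tag{10}
$$

**Step 1: a good step for each frequency.** Fix $\xi\in\mathcal A$ and choose $\nu\in\mathcal N$ with $\int\langle h\cdot\xi\rangle^{Mq}d\nu>\psi^q/2$. Let $Y=\{h\ne0:|h|\le\langle h\cdot\xi\rangle\}$. By (1), the complement of $Y$ contributes at most $1$. Therefore
$$
\int_Y\langle h\cdot\xi\rangle^{Mq}d\nu>\frac{\psi^q}{4}\ge\lambda^{-q}\int_Ym^q\,d\nu.
$$
So some $h\in Y$ satisfies $m(h)\le\lambda a^M$, where $a=\langle h\cdot\xi\rangle\in(0,\frac12]$.

Let $j=\lfloor1/(2a)\rfloor$, so that $\frac14\le ja\le\frac12$. Using (3), we get
$$
|jh|\le\tfrac12,\qquad\langle jh\cdot\xi\rangle\ge\tfrac14,\qquad m(jh)\le\lambda.
$$
By compactness of $\mathcal A$, there is a finite set $H\subset B_1$ containing $0$ such that
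$$
m\le\lambda\ \text{ on }H,\qquad\max_{h\in H}|e^{2\pi ih\cdot\xi}-1|>1\ \text{ for all }\xi\in\mathcal A.\tag{11}
$$

**Step 2: one measure for all frequencies.** We use the standard Følner argument that polynomial volume growth produces an almost invariant set. Let $H_k$ be the set of sums of $k$ elements of $H$, with $H_0=\{0\}$. Put
$$
\rho=\frac1{16\pi R},\qquad V_k=H_k+B_\rho.
$$
Then $|V_k|\le(1+k/\rho)^N|V_0|$. Comparing with $(9/8)^k$, we find $k\le C\log R$ such that $|V_{k+1}|\le\frac98|V_k|$.

Write $V=V_k$. For $h\in H$, both $V$ and $V+h$ lie in $V_{k+1}$. Hence
$$
|e^{2\pi ih\cdot\xi}-1|\,|\widehat{1_V}(\xi)|\le|V\,\triangle\,(V+h)|\le\tfrac14|V|.
$$
By (11), $|\widehat{1_V}|\le|V|/4$ on $\mathcal A$.

Send each point of $V$ to a nearest point of the finite set $H_k$, breaking ties by a fixed ordering. Let $\alpha$ be the image of normalized Lebesgue measure on $V$. It is a probability measure on $H_k$. Points move by at most $\rho$, so
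$$
|\hat\alpha(\xi)|\le\tfrac14+2\pi|\xi|\rho\le\tfrac12\qquad(\xi\in\mathcal A).
$$

**Step 3: recovering $P_Rf$.** Let
$$
\ell=\lceil(2N+M)\log_2R\rceil,\qquad n=k\ell\le C(\log R)^2.
$$
The probability measure $\alpha^{*\ell}$ is supported on $H_n\subset\overline B_n$. Fourier inversion gives $\|\varphi_R*\alpha^{*\ell}\|_{L^\infty}\le CR^N2^{-\ell}$. Integrating separately inside and outside $B_{n+1}$, we obtain
$$
\|\varphi_R*\alpha^{*\ell}\|_{L^1}\le C(n+1)^NR^N2^{-\ell}+\int_{|x|\ge1}|\varphi_R|\le CR^{-M}.
$$
Let $G$ denote convolution with $\alpha^{*\ell}$. It is a contraction of $L^p$. The identity $I=(I-G)^M+G\sum_{j<M}(I-G)^j$ now yields
$$
\|P_Rf\|\le C\|(I-G)^Mf\|+CR^{-M}.
$$

The function $(G-I)^Mf$ is an average of functions $\Delta_{y_1}\cdots\Delta_{y_M}f$ with $y_i\in-H_n$. By telescoping, each of these is a sum of $n^M$ translates of mixed differences with steps in $-H$. Apply (6) with $J=\lceil\log_2R\rceil$, and then (10) and (11):
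$$
\|P_Rf\|\le Cn^M(\lambda\log R+R^{-M})+CR^{-M}\le C\lambda(\log R)^{2M+1}.
$$
This is (2).

**Proof of (b).** We use the Littlewood–Paley characterization [11, §2.5.12]: for $t>0$ and $p\ge1$, a function $f\in L^p$ belongs to $B^t_{p,\infty}$ if and only if $\sup_{j\ge1}2^{jt}\|P_{2^j}f\|<\infty$. With (2), this gives the inclusion for $0<t<t_*$.

For $t>t_*$, fix $t_*<a<b<t$ and an integer $M'>t$. Choose $\xi_k$ with $|\xi_k|\ge2^k$ and $1+\Psi(\xi_k)\le|\xi_k|^a$. By (1) and (7), $E(u_{\xi_k,1})\le C|\xi_k|^a$. Take points $x_k$ at mutual distances greater than $2M'+2$, and put
$$
f=\sum_{k\ge1}|\xi_k|^{-b}u_{\xi_k,1}(\cdot-x_k)\in L^p.
$$
Since $E^{\min(1,q)}$ is countably subadditive, $E(f)<\infty$. By (8) and disjointness of supports,
$$
\frac{\|\Delta^{M'}_{h_{\xi_k}}f\|}{|h_{\xi_k}|^t}\ge|\xi_k|^{t-b}\to\infty.
$$
Thus $f\notin B^t_{p,\infty}$. ∎

In the following examples, $\boldsymbol\delta_x$ is the Dirac mass at $x$.

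**Example 7 (the exponent depends on arithmetic).** Let $N=M=1$, $s=\frac12$, $\varepsilon_k=2^{-2^k}$ and
$$
\mu_k=\tfrac12(\boldsymbol\delta_{\varepsilon_k}+\boldsymbol\delta_{\theta\varepsilon_k}).
$$
Then $t_*=0$ for $\theta=2$, whereas $t_*=\frac15$ for $\theta=\sqrt2$.

Indeed,
$$
\Psi(\xi)\asymp\sup_j\varepsilon_j^{-1/2}\big(\langle\varepsilon_j\xi\rangle+\langle\theta\varepsilon_j\xi\rangle\big).
$$
For $\theta=2$ and $\xi=1/\varepsilon_k$, the terms with $j\le k$ vanish and the others are at most $3$.

For $\theta=\sqrt2$, bad approximability gives $\langle u\rangle+\langle\sqrt2u\rangle\ge c/u$ for $u\ge\frac14$. Given large $|\xi|$, choose $\varepsilon=\varepsilon_k$ with $1/(4\varepsilon)\le|\xi|<1/(4\varepsilon^2)$, and put $u=\varepsilon|\xi|$. The terms $j=k$ and $j=k+1$ give
$$
\Psi(\xi)\gtrsim\max(\varepsilon^{-1/2}/u,\ u)\ge(\varepsilon^{-1/2}/u)^{2/5}u^{3/5}=|\xi|^{1/5}.
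$$
Conversely, choose a continued-fraction denominator $u\asymp\varepsilon^{-1/4}$ of $\sqrt2$, and put $\xi=u/\varepsilon$. Then every term is $O(\varepsilon^{-1/4})=O(|\xi|^{1/5})$.

**Example 8 (a logarithm is needed in (2)).** Let $N=M=1$, $p=\infty$, $k\ge1$ and $n=5^k$. Set
$$
g(x)=\sum_{j=0}^{k-1}e^{2\pi i(n-5^j)x},\qquad S=\{\tfrac14\}\cup\{5^{-l}:0\le l\le k\}.
$$
Then $\|g\|=k$, $m_g(\frac14)=0$, and $m_g(5^{-l})\le2\pi\sum_{j<l}5^{j-l}\le2$.

We claim that $\max_{h\in S}\langle h\xi\rangle\ge\frac1{10}$ for $n/2\le|\xi|\le2n$. Suppose $\langle5^{-l}\xi\rangle<\frac1{10}$ for all $0\le l\le k$. Then $\langle\xi\rangle=n\langle\xi/n\rangle$, so $\xi$ is within $\frac1{10}$ of $\pm n$ or $\pm2n$. Since $n\equiv1\pmod4$, we get $\langle\xi/4\rangle>\frac1{10}$, proving the claim.

Now take $f(x)=g(kx)$, $R=kn$ and $\mathcal N=\{k^q\boldsymbol\delta_{h/k}:h\in S\}$. Condition (1) holds, $P_Rf=f$, and $E(f)+\|f\|\le3k$. The left side of (2) is at least $k^2/10$. So a factor of order at least $k\asymp\log R$ is necessary.

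## 7. Proof of Theorem 3

We use the non-inequalities of Ornstein [12] for $p=1$ and de Leeuw–Mirkil [13] for $p=\infty$:

> Let $p\in\{1,\infty\}$, and let $L_0,\dots,L_n$ be homogeneous constant-coefficient differential operators of the same order. If $\|L_0g\|\le C\sum_{i\ge1}\|L_ig\|$ for all $g\in C_c^\infty$, then $L_0$ is a linear combination of $L_1,\dots,L_n$.

Let $d_f(\theta)$ be the $L^p$ norm of $\partial_\theta^Mf$, or its total variation if $p=1$. It is $\infty$ when the derivative is not in the corresponding space. We have
$$
Q_f(h)\le d_f(h/|h|),\qquad d_f(\theta)\le\liminf_kQ_f(h_k)\tag{12}
$$
whenever $h_k\to0$ and $h_k/|h_k|\to\theta$. The first inequality holds because the difference quotient is an average of translates of the derivative. The second follows from convergence in distributions.

Thus $[f]=\sup_\theta d_f(\theta)$. The operators $\partial_\theta^M$ span all homogeneous operators of order $M$, so $\mathcal W=\{f\in L^p:[f]<\infty\}$.

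**Sufficiency.** Let $D_\omega(f)<\infty$, let $\theta\in\Sigma$, and let $V$ be an open neighbourhood of $\theta$. Choose $\lambda$ with $\kappa(V)\omega(\lambda)>D_\omega(f)$. By Chebyshev's inequality, there are arbitrarily small $h$ with $h/|h|\in V$ and $Q_f(h)\le\lambda$. By (12), some $\theta'\in\overline V$ has $d_f(\theta')\le\lambda$.

Each of the two spanning conditions is witnessed by finitely many directions and is stable under small perturbations of them. The relevant condition therefore holds for the set $\{d_f<\infty\}$. For $p\in\{1,\infty\}$, linearity gives $f\in\mathcal W$.

For $1<p<\infty$, a linear change of variables gives $\partial_j^Mf\in L^p$ for all $j$. For a multi-index $\zeta$ of length $M$, write
$$
\xi^\zeta=\frac{\xi^\zeta}{1+\sum_i\xi_i^{2M}}+\sum_j\frac{\xi^\zeta\xi_j^M}{1+\sum_i\xi_i^{2M}}\,\xi_j^M.
$$
The fractions are $L^p$ multipliers by Mikhlin's theorem. Hence $f\in\mathcal W$.

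**Necessity.** Suppose the relevant spanning condition fails. We claim that for each $\varepsilon>0$ there is $g\in C_c^\infty$ with $\max d_g=1$ and $d_g<\varepsilon$ on $\Sigma$.

For $1<p<\infty$, choose coordinates with $\Sigma\subset e_N^\perp$, and normalize $\phi(x',Lx_N)$ with $L$ large. For $p\in\{1,\infty\}$, apply the non-inequality to a basis of $\operatorname{span}\{\partial_\theta^M:\theta\in\Sigma\}$ and an operator $\partial_e^M$ outside that span. The coefficients of the $\partial_\theta^M$, $\theta\in\Sigma$, in this basis are bounded, so the claim follows.

The compact set $Z=\{d_g\ge\varepsilon\}$ misses $\Sigma$. Since $\kappa$ is monotone and finitely subadditive, $\kappa(Z)=0$. Choose $t>0$ with
$$
\sup_\mu\mu\{|h|<t,\ h/|h|\in Z\}\le\varepsilon.
$$
Let $u=\rho^{M-N/p}g(\cdot/\rho)$. Then $d_u=d_g$, $[u]=1$ and $\|u\|=\rho^M\|g\|$. For small $\rho$, we have $u\in C_c^\infty(B_1)$, $\|u\|\le\varepsilon$, and $Q_u\le\varepsilon$ on $\{|h|\ge t\}$. By (12),
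$$
\{Q_u>\varepsilon\}\subset\{|h|<t,\ h/|h|\in Z\}.
$$
Lemma 5 gives a function of finite energy outside $\mathcal W$. ∎

For example, let $N=M=2$ and $\mu_k=\frac12(\boldsymbol\delta_{2^{-k}e_1}+\boldsymbol\delta_{2^{-k}e_2})$. This family characterizes $B^s_{p,\infty}$ for all $0<s<2$ and $0<p\le\infty$. At $s=2$, it characterizes $\mathcal W$ for $1<p<\infty$, but not for $p=1$ or $p=\infty$.
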